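\documentclass{article}
\usepackage{amsmath,amssymb}

\def\mj{{\mathbf{1}}}
\def\cirk{\,{\raisebox{.3ex}{\tiny $\circ$}}\,}
\def\prop#1#2{\vspace{2ex} \noindent{\sc #1.} {\it #2} \par \vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill $\dashv$\par\vspace{2ex}}
\def\str{\rightarrow}
\def\Frob{\mbox{\it Frob}}
\def\Mat{\mbox{\it Mat}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\trd{\mathop{\rm trd}\nolimits}
\def\Q{\mathbf{Q}}

\begin{document}

\title{Faithful Frobenius Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Do\v sen and Petri\'c described the free Frobenius monad with
the help of the ordinals in $\varepsilon_0$, and asked how far these
ordinals collapse in Frobenius algebras. This paper answers the question
over every field. Over an infinite field the collapse stops at
$\omega^\omega$, while over a finite field exactly one further family of
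equations appears. A single Frobenius algebra of dimension $n$ in which the
collapse stops at $\omega^\omega$ exists if and only if either the
characteristic is $0$ and $n\geq 2$, or the characteristic is positive, the
field is not algebraic over its prime field, and $n\geq 5$. The algebras
that can be given such a Frobenius structure are classified, except in one
case, which arises only over algebraic extensions of the rationals.
\end{abstract}

\section{Introduction}

This paper has two aims. The first is to find all the equations in the
language of Frobenius monads that hold in the Frobenius algebras over a
given field. The second is to find out when a single Frobenius algebra,
and how small a one, can serve to decide these equations.

The coherence theorem of Do\v sen and Petri\'c \cite{DP} identifies the
category \Frob\ of the free Frobenius monad with a category of planar
diagrams whose regions carry ordinals in $\varepsilon_0$. A Frobenius
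algebra over a field $K$ amounts to a monoidal functor from \Frob\ to the
category $\Mat_K$ of matrices over $K$. No such functor is faithful,
because it validates certain equations $(\Phi)$, which reduce
$\varepsilon_0$ to $\omega^\omega$. Let $\Frob'$ be \Frob\ with these
equations added, and call a Frobenius algebra, or its Frobenius form,
\emph{faithful} when the induced functor from $\Frob'$ to $\Mat_K$ is
faithful. Whether there is such an algebra is left open in \cite{DP}
(Sections 7 and 8). Faithful representations in all dimensions $n\geq 2$
are sketched there only for a further quotient, given by the separability
equation, in which no infinite ordinal is left.

The closest later result is due to Gajovi\'c, Petri\'c and Telebakovi\'c
Oni\'c \cite{GPT}. They showed that a particular commutative Frobenius
algebra of dimension 15 over $\Q$ gives a faithful two-dimensional
topological quantum field theory. They do not consider $\Frob'$, but their
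algebra is faithful in our sense too, as the criterion of Section~4 shows.
So the bare existence of a faithful algebra in characteristic $0$ should
be credited to them. In positive characteristic no commutative algebra, and
no symmetric form, is faithful.

We prove three theorems. Theorem~1 (Section~4) says that over every
infinite field the equations valid in all Frobenius algebras are those of
$\Frob'$, and it gives the complete list of additional equations for every
finite field. This holds even for linear combinations of arrows.

Theorem~2 (Sections 5--7) is our main result. Let $S$ be the product of the
separable blocks of an algebra $A$. For $A$ to have a faithful form it is
necessary that the trace of some Nakayama automorphism of $A$ be neither
$0$ nor a root of unity, that the centre of $S$ have dimension at least
$2$, and, in positive characteristic, that $S$ be noncommutative. We show
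that these conditions are also sufficient, save possibly when $K$ is
algebraic over $\Q$ and the centre of $S$ is a field containing no
quadratic extension of $K$. We do not settle that case. The classification
is thus complete over all algebraically closed fields, over all fields of
positive characteristic, and over all fields that contain a transcendental
element.

Theorem~3 (Section~8) has no exceptional case. It lists the pairs $(K,n)$
for which there is a faithful Frobenius algebra of dimension $n$ over $K$.
In characteristic $0$ the least dimension is $2$, so the range of
dimensions announced in \cite{DP} under separability is available without
it. In positive characteristic the least dimension is $5$, and $K$ must
contain a transcendental element.

We take two ideas from \cite{GPT}: closing a diagram with caps that have
many handles, and using primitive prime divisors to tell closed diagrams
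apart. The values of connected closed diagrams in noncommutative algebras
were studied by Majid and Rietsch \cite{MR}, under the name of
F-dimensions. They computed these values for matrix algebras, and noted
that one of them is the trace of the Nakayama automorphism. For the
corresponding sequences of commutative algebras, see \cite{KOK} and
\cite{IKO}.

The normal form we need is implicit in \cite{DP}, but we derive it afresh.
We presuppose elementary facts about Frobenius algebras (see \cite{K03}),
separable algebras and reduced traces (see \cite{R75}), and fields and
valuations (see \cite{L02}). The one deeper result on which our theorems
rest is the theorem on primitive divisors stated in Section~7.

\section{The free matrix Frobenius monad}

As a strict monoidal category, \Frob\ has the natural numbers as objects,
with addition as $\otimes$. It is generated by the arrows
\[
\mu\!:2\str 1,\qquad \eta\!:0\str 1,\qquad
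\delta\!:1\str 2,\qquad \theta\!:1\str 0,
\]
subject to the monoid equations for $\mu$ and $\eta$, the comonoid
equations for $\delta$ and $\theta$, and the Frobenius equations
\[
(\mu\otimes\mj_1)\cirk(\mj_1\otimes\delta)=\delta\cirk\mu=
(\mj_1\otimes\mu)\cirk(\delta\otimes\mj_1).
\]
(In \cite{DP} the four generators are written $\delta^\Diamond_0$,
$\varepsilon^\Diamond_0$, $\delta^\Box_0$ and $\varepsilon^\Box_0$, and
$\mj_1\otimes f$ is written $Mf$.) We think of the target $n$ of an arrow
as a row of $n$ points. To \emph{apply} $f$ at some consecutive points is
to compose with the appropriate $\mj_i\otimes f\otimes\mj_j$.

Let $h=\mu\cirk\delta$. Let $\delta^{(l)}\!:1\str l$ be the iterated
comultiplication, with $\delta^{(1)}=\mj_1$ and $\delta^{(0)}=\theta$, and
let
\[
s_{l,k}=\delta^{(l)}\cirk h^k\cirk\eta\!:0\str l,\qquad\Phi^k=s_{0,k}.
\]
The Frobenius equations, with associativity and coassociativity, give
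\[
h\cirk\mu=\mu\cirk(h\otimes\mj_1)=\mu\cirk(\mj_1\otimes h),\qquad
\delta\cirk h=(h\otimes\mj_1)\cirk\delta=(\mj_1\otimes h)\cirk\delta.
\]
Hence, wherever they are applied to $s_{l,k}$,
\begin{equation}\label{spider}
\mbox{$\delta$ yields $s_{l+1,k}$,\quad $\theta$ yields $s_{l-1,k}$,\quad
and $\mu$ yields $s_{l-1,k+1}$.}
\end{equation}
For $l\geq 1$ the same equations give
\begin{equation}\label{fuse}
(\mu\otimes\mj_{l-1})\cirk(\mj_1\otimes s_{l,k})=\delta^{(l)}\cirk h^k=
(\mj_{l-1}\otimes\mu)\cirk(s_{l,k}\otimes\mj_1).
\end{equation}

By (\ref{spider}), our $\Phi^k$ is the arrow $\Phi^k_0$ of \cite{DP}. The
monoidal category $\Frob'$ is obtained by imposing, for all $k\geq 0$,
\[
\Phi^k\otimes\mj_1=\mj_1\otimes\Phi^k.\tag{$\Phi$}
\]
The name \emph{matrix} Frobenius monads was proposed in \cite{DP} for the
monads that satisfy $(\Phi)$, on condition that these equations turn out
to be sufficient. For an ordinal
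$\alpha=\omega^{k_1}\sharp\ldots\sharp\,\omega^{k_m}$ in $\omega^\omega$,
where $\sharp$ is natural sum, let
\[
c^\alpha=\Phi^{k_1}\otimes\ldots\otimes\Phi^{k_m},\qquad c^0=\mj_0.
\]
The order of the factors is immaterial.

A \emph{weighted partition} of $n$ is a partition of $\{1,\ldots,n\}$ with
a natural number, the \emph{weight}, attached to each class, such that
there are no $a<b<c<d$ with $a,c$ in one class and $b,d$ in another. To
such a $P$ we assign an arrow $[P]\!:0\str n$. For $n=0$ it is $\mj_0$.
Otherwise some class $B$ is an interval $\{i+1,\ldots,i+l\}$, and if its
weight is $k$ we put
\[
[P]=(\mj_i\otimes s_{l,k}\otimes\mj_{n-i-l})\cirk[P-B],
\]
where $P-B$ is obtained by deleting $B$ and renumbering the points. The
insertions of two interval classes commute, since $\otimes$ is a
bifunctor. So, by induction, $[P]$ does not depend on the choice of $B$.

The following lemma is a version of the description of $\Frob'$ in
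\cite{DP} (Section~7; for connected diagrams see also \cite{MR}).

\prop{Normal Form Lemma}{Every arrow $0\str n$ of $\Frob'$ is equal to
$c^\alpha\otimes[P]$ for some $\alpha\in\omega^\omega$ and some weighted
partition $P$ of $n$.}

\dkz By $(\Phi)$, a factor $\Phi^k$ can always be moved to the far left.
So it is enough to see what happens when a generator is applied to $[P]$.
By definition, $\eta$ inserts a singleton class of weight $0$. We claim
that the other generators act as follows.
\begin{itemize}
\item[$\delta$:] The point is doubled within its class.
\item[$\theta$:] The point is deleted. If it was alone in a class of weight
$k$, a factor $\Phi^k$ appears.
\item[$\mu$:] The two points become one. If they were in the same class,
its weight grows by $1$. Otherwise their classes are united and their
weights added.
\end{itemize}
We use induction on the number of classes. Take an interval class $B$. If
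$B$ contains none of the points at which the generator is applied, then the
application commutes with the insertion of $B$, and we use the induction
hypothesis for $P-B$. If $B$ contains all of them, we use (\ref{spider}).
Otherwise the generator is $\mu$, and it joins an end point of $B$ to a
neighbouring point outside $B$. By (\ref{fuse}), the result is that of
applying $\delta^{(l)}\cirk h^k$ to $[P-B]$ at this neighbour, where $l$ is
the size and $k$ the weight of $B$. This is a succession of applications of
$\delta$ and $\mu$ within one class, and each is covered by the induction
hypothesis.\qed

In particular, applying $h$ at a point raises the weight of its class by
$1$. The next lemma adapts the proof of the Maximality Proposition of
\cite{GPT}, so that it handles any finite number of arrows at once.

\prop{Closing Lemma}{Let $(\alpha_j,P_j)$ be finitely many distinct pairs,
where $\alpha_j\in\omega^\omega$ and $P_j$ is a weighted partition of $n$.
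There is an arrow $e\!:n\str 0$ such that
$e\cirk(c^{\alpha_j}\otimes[P_j])=c^{\beta_j}$ for distinct ordinals
$\beta_j$. Moreover, $\beta_j$ is the natural sum of $\alpha_j$ and of
distinct powers of $\omega$ that do not occur in $\alpha_j$.}

\dkz Let $D\geq 1$ exceed all the weights of the $P_j$ and all the
exponents in the $\alpha_j$, and let
\[
e=(\theta\cirk h^{2D})\otimes(\theta\cirk h^{2^2D})\otimes\ldots\otimes
(\theta\cirk h^{2^nD}).
\]
By the rules above, $e$ turns a class $B$ of weight $k$ into the factor
$\Phi^m$ with $m=k+D\sum_{i\in B}2^i$. We have $m\geq D$, and division of
$m$ by $D$ recovers both $k$ and $B$. So the exponents below $D$ in
$\beta_j$ give $\alpha_j$, and the others give $P_j$.\qed

Nothing is lost by considering only arrows with source $0$. The arrows
$\delta\cirk\eta$ and $\theta\cirk\mu$ make the object $1$, and hence every
object, dual to itself. This gives a bijection between the arrows $m\str n$
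and the arrows $0\str n+m$. In both directions it is performed by tensoring
and composing with fixed arrows. So it respects monoidal functors, as well
as any equations we may add.

\section{Frobenius algebras and their scalars}

Algebras are associative, unital and of finite dimension over $K$. A
\emph{Frobenius form} on an algebra $A$, for short a \emph{form}, is a
linear map $\theta\!:A\str K$ for which the pairing $\theta(xy)$ is
nondegenerate. Its kernel contains no nonzero ideal, and the other forms on
$A$ are the maps $x\mapsto\theta(ux)$ for $u$ invertible. A Frobenius
algebra is a nonzero algebra with a form. Its \emph{Nakayama automorphism}
$\sigma$ is defined by $\theta(xy)=\theta(y\sigma(x))$.

Take bases $(x_i)$ and $(y_i)$ such that $\theta(y_ix_j)$ is $1$ for $i=j$
and $0$ otherwise. The comultiplication of $A$ is
\[
\delta(x)=\sum_i xx_i\otimes y_i=\sum_i x_i\otimes y_ix.
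\]
With a basis chosen, we obtain a monoidal functor $F$ from $\Frob'$ to
$\Mat_K$ with $F1=\dim A$. Conversely, every such functor with $F1\geq 1$
comes from a Frobenius algebra. (Monoidal functors are understood to be
strict; strong ones would give nothing more.) The map $Fh$ is
multiplication by the central element $w=\sum_i x_iy_i$. We call
\[
a_k=F\Phi^k=\theta(w^k),\qquad k\geq 0,
\]
the \emph{scalars} of the Frobenius algebra. They are unchanged by
extension of the field, and they are additive for direct products.

Write $A=S\times N$, where $S$ is the product of the blocks (indecomposable
direct factors) of $A$ that are separable over $K$, and $N$ is the product
of the other blocks. Separability is here a property of the algebra alone,
and does not mean that $w=1$. A form on $A$ is a pair of forms, on $S$ and
on $N$. The following facts are essentially known (see \cite{MR} for the
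first, and \cite{A00} for the commutative case of the second).

\prop{Trace Lemma}{{\rm (a)} The scalar $a_1$ is the trace of $\sigma$.
{\rm (b)} The scalars $\nu_k$ of a form on $N$ vanish for $k\geq 2$.
{\rm (c)} If $J$ is the radical of $A$ and $u\in 1+J$, then $\theta$ and
$x\mapsto\theta(ux)$ have the same $a_1$.}

\dkz For every $z\in A$ we have
\[
\theta(zw)=\sum_i\theta(y_i\sigma(zx_i))=\tr(x\mapsto\sigma(zx)).
\]
With $z=1$ this gives (a). If $z\in J$, then $x\mapsto\sigma(zx)$ sends
each $J^m$ into $J^{m+1}$, and has trace $0$. So $\theta$ vanishes on the
ideal $Jw$, and $Jw=0$.

The centre of a block is a local ring, so in each block $w$ is invertible
or nilpotent. If it is invertible, then $w^{-1}\delta(1)$ is a separability
idempotent of that block. Hence the component of $w$ in $N$ is nilpotent.
Being central, it lies in $J$, and so its square is $0$. This gives (b).

The Nakayama automorphism of the new form in (c) is
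$x\mapsto\sigma(uxu^{-1})$. It agrees with $\sigma$ on every
$J^m/J^{m+1}$, and therefore has the same trace.\qed

Let $Z$ be the centre of $S$, let $r=\dim_K Z$, and let $\trd\!:S\str Z$ be
the reduced trace, taken in each block. A field $E\supseteq K$
\emph{splits} $S$ when
\[
S\otimes_K E\cong M_{d_1}(E)\times\ldots\times M_{d_r}(E).
\]
Some finite separable extension does so, and over it
$\Tr_{Z/K}\cirk\trd$ becomes the sum of the $r$ matrix traces. So the forms
on $S$ are the maps $x\mapsto\Tr_{Z/K}\trd(ux)$, for $u$ invertible in $S$.

For the form $\tr(ux)$ on a matrix algebra, the matrix units $e_{ij}$ and
the matrices $u^{-1}e_{ji}$ are bases as above. Hence
$w=\sum_{i,j}e_{ij}u^{-1}e_{ji}=\tr(u^{-1})\cdot 1$, as in \cite{MR}. In
general, put $\kappa=\trd u$ and $\lambda=\trd u^{-1}$. If $u$ becomes
$(u_1,\ldots,u_r)$ over $E$, then the components of $\kappa$ and $\lambda$
are $\kappa_i=\tr u_i$ and $\lambda_i=\tr u_i^{-1}$. The scalars of $A$ are
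therefore
\begin{equation}\label{scal}
a_k=\Tr_{Z/K}(\kappa\lambda^k)+\nu_k=
\sum_{i=1}^r\kappa_i\lambda_i^k+\nu_k,
\qquad\mbox{with $\nu_k=0$ for $k\geq 2$.}
\end{equation}
If $d_i=1$, then $\kappa_i\lambda_i=1$. For larger matrices there is no
such constraint.

\prop{Matrix Lemma}{If $d\geq 2$, and $\kappa$ and $\lambda$ are nonzero
elements of a field $E$, then some invertible $u\in M_d(E)$ has
$\tr u=\kappa$ and $\tr u^{-1}=\lambda$.}

\dkz Take the companion matrix of $X^2-\kappa X+\kappa/\lambda$ if $d=2$,
and that of $X^d-\kappa X^{d-1}-\lambda X+1$ if $d\geq 3$.\qed

\prop{Realization Lemma}{Over every field $K$, every finite sequence of
elements of $K$ is an initial segment of the sequence of scalars of a
Frobenius algebra.}

\dkz Let the sequence be $b_0,\ldots,b_m$. By prolonging it we may assume
$b_m\neq 0$. Take a separable polynomial $f$ of degree $m+1$ with
$f(0)\neq 0$: a product of distinct linear factors if $K$ is infinite, and
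an irreducible polynomial if $K$ is finite. Then $L=K[X]/(f)$ is a product
of separable field extensions $L_j$ of $K$. The class $\lambda$ of $X$ is
invertible, and $1,\lambda,\ldots,\lambda^m$ is a basis of $L$. The trace
pairing is nondegenerate, so there is a nonzero $\kappa\in L$ with
$\Tr_{L/K}(\kappa\lambda^k)=b_k$ for $k\leq m$.

Let $A$ be the product of the algebras $M_2(L_j)$ over those $j$ for which
the component of $\kappa$ in $L_j$ is nonzero. In each factor choose $u$ by
the Matrix Lemma, for the components of $\kappa$ and $\lambda$. By
(\ref{scal}) we have $a_k=b_k$ for $k\leq m$.\qed

\section{Coherence for Frobenius algebras}

Over the field with $q$ elements, every Frobenius algebra satisfies, for
all $k\geq 0$,
\[
(\Phi^k)^{\otimes q}=\Phi^k.\tag{$\Phi q$}
\]
We can now show that nothing else has to be added to $(\Phi)$.

\prop{Theorem 1}{Let $f$ and $g$ be arrows of $\Frob'$ of the same type or,
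more generally, formal $K$-linear combinations of such arrows. If $K$ is
infinite, then $Ff=Fg$ for all Frobenius algebras over $K$ if and only if
$f=g$. If $K$ has $q$ elements, then $Ff=Fg$ for all Frobenius algebras
over $K$ if and only if $f$ and $g$ become equal when the equations
$(\Phi q)$ are imposed.}

\dkz The implications from right to left are clear. For the converse we may
assume that the source is $0$. Write $f-g$ as
$\sum_j b_j\,(c^{\alpha_j}\otimes[P_j])$, with $b_j\in K$ and distinct
pairs $(\alpha_j,P_j)$. If $K$ has $q$ elements, we first use $(\Phi q)$ to
ensure that no power of $\omega$ occurs more than $q-1$ times in any
$\alpha_j$. Suppose some $b_j$ is not $0$.

Compose with the arrow $e$ of the Closing Lemma. In every Frobenius algebra
the value of the result is $G(a_0,\ldots,a_m)$, for a fixed polynomial $G$
whose monomials correspond to the $\beta_j$ and whose coefficients are the
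$b_j$. The $\beta_j$ are distinct, so $G\neq 0$. In the finite case $G$ has
degree at most $q-1$ in each variable, by the last clause of that lemma. In
both cases $G$ is nonzero at some point of $K^{m+1}$. The Realization Lemma
then gives an algebra with $Ff\neq Fg$.\qed

With $K=\Q$, this proof shows also that distinct pairs $(\alpha,P)$ give
distinct arrows of $\Frob'$.

The theorem fixes the extent of the collapse of ordinals. In \cite{DP}
every $\alpha\in\varepsilon_0$ names an arrow $0\str 0$ of \Frob. A map
$\alpha\mapsto\alpha'$ from $\varepsilon_0$ to $\omega^\omega$ is defined
there (Section~7) such that this arrow becomes $c^{\alpha'}$ in $\Frob'$.
So $\alpha$ and $\beta$ have the same value in all Frobenius algebras over
a given infinite field exactly when $\alpha'=\beta'$.

We turn to single algebras. A family $(a_k)$ of elements of a field is
\emph{independent} when its members are nonzero and a relation
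$\prod_k a_k^{e_k}=1$, with integers $e_k$ almost all equal to $0$, holds
only if all the $e_k$ are $0$.

\prop{Proposition 1}{A Frobenius algebra is faithful if and only if its
scalars are independent.}

\dkz Independence says that the values $Fc^\alpha$, for
$\alpha\in\omega^\omega$, are distinct. (Note that $a_k=0$ gives
$a_k^2=a_k$.) This is necessary, since the arrows $c^\alpha$ are distinct.
It is sufficient by the Normal Form Lemma and the Closing Lemma.\qed

\section{Algebras with faithful forms}

We keep the notation $A=S\times N$, with $Z$ the centre of $S$ and $r$ the
dimension of $Z$. Call $A$ \emph{exceptional} when $K$ is algebraic over
$\Q$ and $Z$ is a field, different from $K$, that contains no quadratic
extension of $K$.

\prop{Theorem 2}{If an algebra $A$ over a field $K$ has a faithful form,
then
\begin{itemize}
\item[\rm (i)] $A$ has a form whose Nakayama automorphism has a trace that
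is neither $0$ nor a root of unity;
\item[\rm (ii)] $r\geq 2$;
\item[\rm (iii)] if $K$ has positive characteristic, $S$ is not
commutative.
\end{itemize}
Conversely, if these conditions hold and $A$ is not exceptional, then $A$
has a faithful form. If they hold and $A$ is exceptional, then
$A\otimes_K Z$ has a faithful form over the finite extension $Z$ of $K$.}

\noindent{\sc Proof of necessity.} We use Proposition~1. Condition (i) must
hold because $a_1=\tr\sigma$. If $r\leq 1$, then (\ref{scal}) gives
$a_2a_4=a_3^2$. If $S$ is commutative, then $a_k=\sum_i\lambda_i^{k-1}$ for
$k\geq 2$, and in characteristic $p$ this gives $a_{p+1}=a_2^p$.\qed

The converse takes up the next two sections, and we prepare for it here.
Assume (i)--(iii). Take a form as in (i), and keep its restriction to $N$,
with the scalars $\nu_0$ and $\nu_1$. If $S$ is commutative, then
$a_1=r+\nu_1$ for every form on $S$. So the following holds:
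\begin{itemize}
\item[(H)] $S$ is separable, $r\geq 2$, and either $S$ is not commutative,
or $K$ has characteristic $0$ and $r+\nu_1$ is neither $0$ nor a root of
unity.
\end{itemize}
Call an invertible $u\in S$ \emph{good} when the sequence (\ref{scal}) is
independent. We have to find a good $u$.

This problem involves only $S$, $\nu_0$ and $\nu_1$. Consider a subfield
$K_0$ of $K$ that contains $\nu_0$ and $\nu_1$, the structure constants of
$S$ in some basis, and the coordinates of the unit and of a separability
idempotent. Then $S=S_0\otimes_{K_0}K$ for an algebra $S_0$ that again
satisfies (H), and a good element of $S_0$ is good in $S$. So we may replace
$K$ by any sufficiently large finitely generated subfield.

\section{Faithful forms and valuations}

In this section $K$ contains an element transcendental over its prime
field. Our valuations are discrete, with value group $\mathbf{Z}$, and
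their residue fields have the same characteristic as the fields on which
they are defined. The completion of $K$ at $v$ is written $K_v$.

\prop{Valuation Lemma}{Let the numbers $v(z_k)$ be positive, finite and
distinct, and in characteristic $p>0$ let them be prime to $p$. Then the
elements $1+z_k$ are independent.}

\dkz Let $v(z)>0$ and $e\neq 0$. In characteristic $0$ we have
$v((1+z)^e-1)=v(z)$. In characteristic $p$ we have
$v((1+z)^e-1)=p^mv(z)$, where $p^m$ is the highest power of $p$ dividing
$e$. So in a product $\prod_k(1+z_k)^{e_k}$ the numbers
$v((1+z_k)^{e_k}-1)$, for $e_k\neq 0$, are distinct. If there are any, the
least of them is the valuation of the product minus $1$, and the product is
not $1$.\qed

The next lemma is standard. Its proof is Schur's argument about prime
divisors of the values of a polynomial.

\prop{Splitting Lemma}{Let $K$ be finitely generated and not algebraic over
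its prime field, let $E$ be a finite separable extension of $K$, and let
$T$ be a finite set of nonzero elements of $K$. There are infinitely many
inequivalent valuations $v$ of $K$ that vanish on $T$ and are such that $E$
embeds into $K_v$ over $K$.}

\dkz The prime field is perfect, so $K$ has a separating transcendence
basis. Hence $K$, and so $E$, is finite and separable over a rational
function field $L(t)$. Write $E=L(t)(\xi)$, where $\xi\neq 0$ has a monic
minimal polynomial $f$ with coefficients in $L[t]$.

Infinitely many primes of $L[t]$ divide values of $f$ on $L[t]$. Indeed,
let $Q$ be a product of finitely many primes. For large $m$ the polynomial
$f(f(0)Qt^m)/f(0)$ is nonconstant and congruent to $1$ modulo $Q$, so it
has a new prime factor.

If such a prime $\pi$ does not divide the discriminant of $f$, then by
Hensel's Lemma $f$ has a root in the $\pi$-adic completion of $L(t)$. So
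$E$ embeds into that completion. This induces a valuation $v$ on $K$, for
which that completion is $K_v$. Distinct primes give inequivalent
valuations. For all but finitely many $\pi$, the elements of $T$ and their
inverses are integral over the local ring of $\pi$, and then $v$ vanishes
on $T$.\qed

\prop{Proposition 2}{If {\rm (H)} holds and $K$ is not algebraic over its
prime field, then $S$ has a good element.}

\dkz We may assume that $K$ is finitely generated. By the Splitting Lemma,
there are infinitely many valuations $v$ such that $K_v$ splits $S$, and
$v$ vanishes on the nonzero elements among $\nu_0$, $\nu_1$ and $r+\nu_1$.
We use only these. For each of them we have the formula (\ref{scal}) with
$\kappa_i,\lambda_i\in K_v$. These elements depend on $v$, but the scalars
$a_k\in K$ do not.

At finitely many such $v$ we may prescribe the integers $v(\kappa_i)$ and
$v(\lambda_i)$ at will, subject only to $v(\kappa_i)=-v(\lambda_i)$ when
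$d_i=1$. Indeed, the invertible elements of $S\otimes K_v$ that meet the
prescription at $v$ make an open set, which is nonempty by the Matrix
Lemma. The weak approximation theorem says that $K$ is dense in a finite
product of its completions at inequivalent valuations. Applied to each
coordinate, it gives a $u\in S$ that lies in all these open sets. This $u$
is invertible in $S$, since it is invertible in $S\otimes K_v$.

\vspace{1ex}

\emph{Suppose $S$ is not commutative.} Take four valuations
$v_1,\ldots,v_4$, and at each of them number the factors so that
$d_1\geq 2$. At all four prescribe
\[
v(\kappa_2)=v(\lambda_2)=0,\qquad\mbox{and}\qquad
v(\kappa_i)=-1,\quad v(\lambda_i)=1\quad\mbox{for $i\geq 3$}.
\]
Then $a_k=\kappa_1\lambda_1^k+R_k$, where $v(R_0)\geq -1$, $v(R_1)\geq 0$,
and $v(R_k)=0$ for $k\geq 2$. Let $j$ be $1$ in characteristic $0$, and $p$
in characteristic $p>0$. Prescribe $v(\kappa_1)$ and $v(\lambda_1)$ as in
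the following table. The entries on the right follow.
\begin{center}
\begin{tabular}{c|cc|ccc}
 & $v(\kappa_1)$ & $v(\lambda_1)$ & $v(a_0)$ & $v(a_1)$ &
 $v(a_k)$, $k\geq 2$\\[.3ex]
\hline
$v_1$ & $-3$ & $2$ & $-3$ & $-1$ & $0$\\
$v_2$ & $-4$ & $3$ & $-4$ & $-1$ & $0$\\
$v_3$ & $-2$ & $0$ & $-2$ & $-2$ & $-2$\\
$v_4$ & $-1$ & $-j$ & & & $-1-jk$
\end{tabular}
\end{center}
The third row shows that no $a_k$ is $0$. Let $\prod_k a_k^{e_k}=1$. The
first two rows give $e_0=e_1=0$. The third then gives $\sum e_k=0$, and the
fourth gives $\sum ke_k=0$. So in $K_{v_4}$ we have
$\prod_k(\kappa_1\lambda_1^k)^{e_k}=1$, and hence
\[
\prod_{k\geq 2}(1+z_k)^{e_k}=1,\qquad\mbox{where }
z_k=R_k/(\kappa_1\lambda_1^k).
\]
Since $v_4(z_k)=1+jk$, the Valuation Lemma shows that all the $e_k$ are
$0$.

\vspace{1ex}

\emph{Suppose $S$ is commutative.} The characteristic is now $0$, and
$a_k=\sum_i\lambda_i^{k-1}+\nu_k$. The scalar $a_1=r+\nu_1$ does not depend
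on $u$. Take two valuations $v_1$ and $v_2$; both vanish at $a_1$.

The numbers $v_2(a_1^e-1)$, for $e\neq 0$, are bounded. They are finite
because $a_1$ is not a root of unity. The integers $e$ with
$v_2(a_1^e-1)>0$ make a subgroup $m\mathbf{Z}$, and for nonzero $e$ in it
we have $v_2(a_1^e-1)=v_2(a_1^m-1)$, as in the proof of the Valuation
Lemma. Let $j\geq 1$ exceed all these numbers, and prescribe
\[
v_1(\lambda_i)=i-1,\qquad v_2(\lambda_i)=ij,\qquad
\mbox{for $1\leq i\leq r$}.
\]
Then $v_1(a_0)=1-r<0$, while for $k\geq 1$ we have $v_1(a_k)=0$ and
$v_2(a_k)=j(k-1)$. So no $a_k$ is $0$, and a relation
$\prod_k a_k^{e_k}=1$ gives first $e_0=0$ and then $\sum(k-1)e_k=0$. In
$K_{v_2}$ it therefore becomes
\[
a_1^{e_1}\prod_{k\geq 2}(1+z_k)^{e_k}=1,\qquad\mbox{where }
z_k=\sum_{i\geq 2}(\lambda_i/\lambda_1)^{k-1}.
\]
Here $v_2(z_k)=j(k-1)$. It follows that $v_2(a_1^{e_1}-1)\geq j$, and so
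$e_1=0$. The Valuation Lemma shows that the other $e_k$ are $0$ too.\qed

\section{Faithful forms and primitive divisors}

A number field has no valuation with residue characteristic $0$, so the
Valuation Lemma is of no use there. Following the example of \cite{GPT}, we
use a different prime for each scalar. We rely on the following extension
of Zsigmondy's Theorem \cite{Z92}, due to Postnikova and Schinzel (see
\cite{PS68} and \cite{S74}; a recent account is in \cite{BL}, Section~7.3).

\prop{Primitive Divisor Theorem}{Let $x$ be a nonzero element of a number
field $E$ that is not a root of unity. For every sufficiently large $m$
there is a prime ideal $\mathfrak{p}_m$ of the ring of integers of $E$ such
that $x$ is a unit at $\mathfrak{p}_m$ and has multiplicative order exactly
$m$ modulo $\mathfrak{p}_m$.}

The ideals $\mathfrak{p}_m$ are distinct. So a given nonzero element of $E$
is a unit at $\mathfrak{p}_m$ for all large $m$.

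\prop{Proposition 3}{Suppose that {\rm (H)} holds, that $K$ is algebraic
over $\Q$, that $\nu_0=0$, and that $Z$ has a unital subalgebra $Y$ of
dimension $2$. Then $S$ has a good element.}

\dkz We may assume that $K$ is a number field, over which $Y$ too is
defined. Let $E$ be a number field that splits $S$. As a two-dimensional
subalgebra of $Z\otimes E=E^r$, the algebra $Y\otimes E$ consists of the
vectors that are constant on each of two complementary nonempty sets of
indices $I'$ and $I''$. For $y\in Y$ we write $y'$ and $y''$ for the two
values.

For invertible $u\in S$, let $\gamma\in Y$ be defined by
$\Tr_{Y/K}(\gamma y)=\Tr_{Z/K}(\kappa\lambda y)$ for all $y\in Y$. Then
\[
\gamma'=\sum_{i\in I'}\kappa_i\lambda_i,\qquad
\gamma''=\sum_{i\in I''}\kappa_i\lambda_i.
\]
We first choose $u$ so that
\begin{itemize}
\item[--] $\lambda$ and $\gamma$ are invertible,
\item[--] $\gamma'/\gamma''$ is either $1$ or not a root of unity,
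\item[--] $\gamma'+\gamma''+\nu_1$ is neither $0$ nor a root of unity.
\end{itemize}
If $S$ is commutative, $u=1$ will do by (H), since $\gamma'$ and $\gamma''$
are then positive integers with sum $r$. Otherwise, regard $\gamma'$,
$\gamma''$ and the $\lambda_i$ as rational functions on $S\otimes E$. They
are all nonzero at $u=1$. The functions $\gamma'$ and $\gamma''$ depend on
disjoint sets of variables, and by the Matrix Lemma at least one of them is
nonconstant. So their sum and their quotient are nonconstant. As $E$ has
only finitely many roots of unity, our requirements are met on a nonempty
Zariski open subset of $S\otimes E$. This set meets $S$, because $K$ is
infinite.

Next we choose an invertible $y\in Y$ and $s\in\{0,1\}$ such that
$x=y'/y''$ is not a root of unity and $\gamma'/\gamma''=x^s$. If
$\gamma'\neq\gamma''$, take $y=\gamma$ and $s=1$. Otherwise take $s=0$; a
suitable $y$ exists by the same density argument, applied to $Y$.

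Take an odd $m$ so large that $\mathfrak{l}=\mathfrak{p}_m$ exists and
\begin{equation}\label{units}
2,\qquad y'',\qquad\gamma'',\qquad\gamma'+\gamma''+\nu_1
\end{equation}
are units at $\mathfrak{l}$. Let $\ell$ be the rational prime in
$\mathfrak{l}$. Modulo $\mathfrak{l}$ the order of $x$ is odd and the order
of $-1$ is $2$. So $1+x^n$ is a unit at $\mathfrak{l}$ for every integer
$n$. Now take $j\geq 2$ so large that, for every $n\geq j$, the ideal
$\mathfrak{p}_{2n}$ exists, and $\ell$ and the elements (\ref{units}) are
units at it.

Put $z=\ell y^j$. We show that $z^{-1}\lambda u$ is good. Its reduced trace
is $z^{-1}\kappa\lambda$, and that of its inverse is $z$. So (\ref{scal})
gives $a_1=\gamma'+\gamma''+\nu_1$ and, since $\nu_0=0$,
\[
a_k=\gamma'(z')^{k-1}+\gamma''(z'')^{k-1}
=\gamma''\,\ell^{k-1}(y'')^{j(k-1)}\,(1+x^{s+j(k-1)})
\qquad\mbox{for $k\neq 1$}.
\]
None of these is $0$. For $k\neq 1$ let $n_k=|s+j(k-1)|$, so that
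\[
0<n_0\leq j\leq n_2<n_3<\ldots
\]
For $k\geq 2$, consider the ideal $\mathfrak{p}_{2n_k}$. At this ideal
$a_1$ is a unit, and for $i\neq 1$ the order of $a_i$ is that of
$1+x^{n_i}$, which is nonnegative. It is positive for $i=k$, since
$x^{n_k}\equiv -1$. It is $0$ if $n_i<n_k$, since then
$x^{2n_i}\not\equiv 1$.

Let $\prod_k a_k^{e_k}=1$. If the largest $k$ with $e_k\neq 0$ were at
least $3$, the order at $\mathfrak{p}_{2n_k}$ would give a contradiction.
So only $e_0$, $e_1$ and $e_2$ can be nonzero. The order at $\mathfrak{l}$
gives $e_0=e_2$. At $\mathfrak{p}_{2n_2}$ the order of $a_0a_2$ is positive
and that of $a_1$ is $0$, so $e_0=e_2=0$. Finally $e_1=0$, because $a_1$ is
not a root of unity.\qed

\noindent{\sc Proof of sufficiency in Theorem 2.} Assume (i)--(iii). If $K$
is not algebraic over its prime field, we apply Proposition~2. By (i), the
field $K$ is not algebraic over a finite field. So there remains the case
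where $K$ is algebraic over $\Q$.

Here we can arrange that $\nu_0=0$. This is clear if $N=0$. Otherwise the
radical of $N$ is nonzero, since semisimple algebras are separable in
characteristic $0$. The form $\theta$ of $N$ does not vanish on this ideal,
so the radical has an element $z$ with $\theta(1+z)=0$. The form
$x\mapsto\theta((1+z)x)$ has $\nu_0=0$, and by the Trace Lemma it has the
same $\nu_1$.

If $Z$ is not a field, it has an idempotent other than $0$ and $1$, which
generates a subalgebra of dimension $2$. If $Z$ is a field and $A$ is not
exceptional, then $Z$ contains a quadratic extension of $K$. In both cases
Proposition~3 applies.

Finally, let $A$ be exceptional. Then $A\otimes_K Z$ satisfies (i) over
$Z$. It has the separable direct factor $S\otimes_K Z$, whose centre
$Z\otimes_K Z$ has dimension $r$ and is not a field. So it satisfies
(i)--(iii) and is not exceptional.\qed

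Condition (i) does not follow from the other two, even for complex algebras
that have a form. Let $N$ be generated by $x$ and $y$, with $x^2=y^2=0$ and
$yx=\rho xy$, where $\rho+\rho^{-1}=-4$. The coefficient of $xy$ is a form
on $N$. Its Nakayama automorphism multiplies $1$, $x$, $y$ and $xy$ by $1$,
$\rho^{-1}$, $\rho$ and $1$, and so has trace $-2$. Every invertible
element of $N$ is a scalar multiple of an element of $1+J$, so by the Trace
Lemma $\nu_1=-2$ for every form. Hence every form on
$\mathbf{C}\times\mathbf{C}\times N$ has $a_1=0$.

\section{Dimensions of faithful Frobenius algebras}

We can now answer the question of \cite{DP} for every field and every
dimension.

\prop{Theorem 3}{There is a faithful monoidal functor $F$ from $\Frob'$ to
$\Mat_K$ with $F1=n$ if and only if either
\begin{itemize}
\item[\rm (a)] $K$ has characteristic $0$ and $n\geq 2$, or
\item[\rm (b)] $K$ has positive characteristic, is not algebraic over its
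prime field, and $n\geq 5$.
\end{itemize}}

\dkz Suppose there is a faithful algebra of dimension $n$, and apply
Theorem~2. By (i), the field $K$ is not algebraic over a finite field. We
have $n\geq\dim S=d_1^2+\ldots+d_r^2$. By (ii) this is at least $2$. In
positive characteristic some $d_i$ is at least $2$ by (iii), and so
$n\geq 5$.

In case (a) take $A=K^n$. Its Nakayama automorphisms are the identity, with
trace $n$, and its centre is not a field. In case (b) take
$A=M_2(K)\times K^{n-4}$. Here $a_1=\kappa_1\lambda_1+n-4$, which by the
Matrix Lemma can be made transcendental. In both cases (i)--(iii) hold and
$A$ is not exceptional.\qed

In the least dimensions there are simple explicit examples. In
characteristic $0$, take $K\times K$ with $\theta(x,y)=x/3+y/12$. Then
$a_k=3^{k-1}(1+4^{k-1})$. The first three scalars $5/12$, $2$ and $15$ are
independent. For $k\geq 3$, Zsigmondy's Theorem gives a prime modulo which
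$4$ has order $2(k-1)$. This prime exceeds $5$, and it occurs in $a_k$ and
in no earlier scalar. So this algebra is faithful.

In characteristic $p$, let $t\in K$ be transcendental, and take
$M_2(K)\times K$ with $\theta(x,y)=\tr(ux)+y$, where $u$ is the companion
matrix of $X^2-tX+t^{1-p}$. Then $a_k=1+t^{1+pk}$, and the Valuation Lemma
shows that this algebra is faithful.

The bound $5$ cannot be lowered even by using many algebras together. In
characteristic $p$, an algebra of dimension at most $4$ has $r\leq 1$ or a
commutative $S$. In both cases (\ref{scal}) gives
\[
a_{p+1}\,a_{3p+1}\,a_3^{2p}=a_{2p+1}^2\,a_2^p\,a_4^p,
\]
and the corresponding equation does not hold in $\Frob'$.

Theorem~2 also settles the matter for group algebras of finite groups $G$.
In characteristic $0$, the algebra $KG$ is separable and has a symmetric
form, for which $a_1=|G|$, and it has the block $K$. So it has a faithful
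form exactly when $G$ is nontrivial. Now let $K$ be algebraically closed,
of positive characteristic, and not algebraic over its prime field. Then
(i) follows from (iii) by the Matrix Lemma, and the separable blocks are
those of defect zero. So $KG$ has a faithful form exactly when it has at
least two blocks of defect zero, one of which is noncommutative.

To summarize, the equations of Frobenius algebras in the language of
Frobenius monads are those of $\Frob'$ over infinite fields, and those of
$\Frob'$ together with $(\Phi q)$ over the field with $q$ elements. Unless
the field is algebraic over a finite one, a single algebra of dimension $2$
or $5$ decides them all. What we have not determined is whether the
extension of the field in the last clause of Theorem~2 is ever needed. For
a cubic number field $A$ over $\Q$, this asks whether there is a nonzero
$\lambda\in A$ for which the numbers $\Tr_{A/\Q}(\lambda^n)$, $n\geq -1$,
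are independent. These numbers satisfy a linear recurrence of order three,
and for such recurrences the analogue of the Primitive Divisor Theorem is,
as far as we know, only conjectured (see \cite{ESTW}).

\end{document}
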